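\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\He}{\mathcal H}
\newcommand{\Ha}{\mathscr H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Generic singular sets for the Kolmogorov obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singular free-boundary points for the obstacle problem
\[
 \min\{u,f-\K u\}=0,\qquad \K=\Delta_x+x\cdot\nabla_y-\partial_t,
\]
in $\R^{2m+1}$. The singular set can have dimension $2m$. We prove, for every $m$, that for almost every smooth perturbation of $f$ the singular points which are not flat form a countably $m$-rectifiable set in the Euclidean sense. A point is flat if its blow-up is $\frac12(x\cdot e)^2$ and the contact set has density $o(r)$ at scale $r$. Flat points do not occur for an open class of melting data. In that class the whole singular set is generically $m$-rectifiable, and the dimension $m$ is attained on an open set of data. For $m\leq3$, with no structural assumption, we show that generically almost every velocity slice of the free boundary contains only regular points.

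The proof rests on a transversality estimate: along a suitable $(m+1)$-dimensional family of perturbations, the parameter is a Lipschitz function of the position of the singular point. It uses a third-order analysis at every point with blow-up $\frac12(x\cdot e)^2$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let
\[
 \K=\Delta_x+Y,\qquad Y=x\cdot\nabla_y-\partial_t,\qquad z=(x,y,t)\in\R^m\times\R^m\times\R,
\]
be the Kolmogorov operator. We call $x$ the velocity and $y$ the position. The operator commutes with left translations, and has degree two under dilations, for
\[
 (\xi,\eta,s)\circ(x,y,t)=(\xi+x,\eta+y-t\xi,s+t),\qquad \delta_r z=(rx,r^3y,r^2t).
\]
It also commutes with rotations acting simultaneously on $x$ and $y$. We put $\|z\|=|x|+|y|^{1/3}+|t|^{1/2}$, $Q_r=B_r\times B_{r^3}\times(-r^2,0]$ and $Q_r(P)=P\circ Q_r$.

This paper concerns the problem
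\begin{equation}\label{eq:obs}
 \min\{u,\,f-\K u\}=0\quad\text{in }S=\R^{2m}\times(0,T),\qquad u(\cdot,0)=g.
\end{equation}
Here $f\in C_b^\infty(\R^{2m+1})$ and $0\leq g\in C_b^\infty(\R^{2m})$, the subscript meaning that all derivatives are bounded. Problem \eqref{eq:obs} is the obstacle problem with obstacle $\psi$, after $\psi$ has been subtracted and with $f=-\K\psi$. It models the optimal stopping of an integrated Brownian motion, as for American Asian options. We write
\[
 \Omega_u=\{u>0\},\qquad \Lambda_u=\{u=0\},\qquad \Gamma_u=S\cap\partial\Omega_u.
\]

Existence was proved in \cite{DPP} and the optimal intrinsic regularity of solutions in \cite{FNPP}. Bowman \cite{Bow} showed that solutions are locally Lipschitz in $y$, classified the blow-ups, and proved the first regularity theorem for $\Gamma_u$. For constant $f$, Nystr\"om \cite{Nys} proved that $\Gamma_u$ is an intrinsic $C^{1,\beta}$ hypersurface near regular points. Jeon, Kim and Oh \cite{JKO} obtained Euclidean $C^{1,\gamma}$ regularity for $m=1$ under a cone condition which excludes singular points. These results say nothing about the size of the singular set. Bowman expected that generically the free boundary consists mostly of regular points, and Nystr\"om left the structure of the singular set as an open problem.

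For the Laplacian, Schaeffer \cite{Sch} conjectured that generically there are no singular points. This was proved in dimension two by Monneau \cite{Mon}, up to dimension four by Figalli, Ros-Oton and Serra \cite{FRS1}, and in dimensions five and six in \cite{Kim,Hu}. For the heat operator, the singular set and the singular times are studied in \cite{LM,FRS2,Col,MR,ZST}.

For $\K$ the question takes a different form, because singular points cannot be perturbed away. Heuristically, they are the points at which the $2m$-dimensional free boundary is tangent to all $m$ diffusion directions. One therefore expects a generic singular set of dimension $m$. Without genericity the dimension can be $2m$, as the solution $u=(1-t)_+$ for $f=g=1$ shows.

\subsection{Main results}

For $P\in\Gamma_u$ with $f(P)>0$, set
\[
 u_{P,r}(z)=\frac{u(P\circ\delta_rz)}{f(P)\,r^2}.
\]
Such a point is \emph{regular} if all limits of $u_{P,r}$ on $\{t\leq0\}$, as $r\to0$, have the form $\frac12(x\cdot e)_+^2$ with $|e|=1$. All other points of $\Gamma_u$, including those where $f\leq0$, are \emph{singular}. At a singular point with $f(P)>0$, the functions $u_{P,r}$ converge to a polynomial $p_P$ in
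\[
 \mathcal P=\bigl\{\tfrac12x\cdot Dx-(1-\tr D)\,t:\ D=D^{\mathsf T}\geq0,\ \tr D\leq1\bigr\},
\]
see Section~\ref{sec:prelim}. The polynomials $\frac12(x\cdot e)^2$, and the points having them as blow-ups, are called \emph{two-sided}.

\begin{definition}
A singular point $P$ is \emph{flat} if it is two-sided and $|\Lambda_u\cap Q_r(P)|=o(r)\,|Q_r|$ as $r\to0$.
\end{definition}

To make sense of generic data, fix $h_1,h_2,\ldots\in C_b^\infty(\R^{2m+1})$ such that $\sum_j\|h_j\|_{C^k}<\infty$ for every $k$. Assume that $h_1$ is a positive constant and that every $C_c^\infty$ function is a limit in $C^1_b$ of finite linear combinations of the $h_j$. Give $\mathcal A=[-1,1]^{\mathbb N}$ the product of the normalized Lebesgue measures, and put
\[
 f_a=f+\sum_j a_jh_j,\qquad a\in\mathcal A.
\]
Let $u_a$ solve \eqref{eq:obs} with data $f_a,g$. Let $\Sigma_a$ be its singular set and $\Sigma_a^\flat$ its set of flat points. The $h_j$ may be taken arbitrarily small, so a property which holds for almost every $a$ holds for a dense set of data in $C_b^\infty$. Hausdorff measures $\Ha^k$ are Euclidean. A set is countably $m$-rectifiable if countably many Lipschitz images of $\R^m$ cover it up to an $\Ha^m$-null set.

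\begin{theorem}\label{thm:main}
Let $m\geq1$. For almost every $a\in\mathcal A$, the set $\Sigma_a\setminus\Sigma_a^\flat$ is countably $m$-rectifiable. In particular, its Hausdorff dimension is at most $m$.
\end{theorem}

The theorem does not bound the set of flat points, and we do not know how to bound it by $m$ for arbitrary data. The next two results remove this exception in two situations.

We call the data \emph{melting} if $g=0$ and, for some $R,\delta>0$,
\begin{equation}\label{eq:melt}
 f\leq-\delta\ \text{ in }S\cap\{|x|\geq R\},\qquad \partial_tf+R|\nabla_yf|\leq-\delta\ \text{ in }S.
\end{equation}
This is a $C^1$-open condition on $f$. It plays the role of monotonicity in time in the Stefan problem.

\begin{theorem}\label{thm:melt}
Let $m\geq1$.
\begin{enumerate}
\item[(i)] Solutions with melting data have no flat points. Hence, if all $f_a$ are melting, the whole singular set $\Sigma_a$ is countably $m$-rectifiable for almost every $a$.
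\item[(ii)] For $T=1$ there is a nonempty $C^1$-open set of melting data for which the singular set projects onto all of $\R^m_y$, and so has positive $\Ha^m$ measure.
\end{enumerate}
\end{theorem}

Thus the dimension $m$ in Theorem~\ref{thm:main} cannot be lowered. The following is the kinetic form of Schaeffer's conjecture.

\begin{theorem}\label{thm:slice}
Suppose that $m\leq3$, or that all $f_a$ are melting. Then for almost every $a$ and almost every $(y,t)$, every point of $\Gamma_{u_a}\cap(\R^m\times\{(y,t)\})$ is regular.
\end{theorem}

The proofs require the following description of two-sided points, which holds for all data. If $p_P=\frac12(x\cdot e)^2$, let $\beta(P,r)$ be the proportion of points $z\in Q_1\cap\{x\cdot e=0\}$ for which the segment $\{z+s(e,0,0):|s|\leq1\}$ misses $\{u_{P,r}=0\}$.

\begin{theorem}\label{thm:two}
Let $P$ be two-sided, with $p_P=p=\frac12x_m^2$. Then $|\nabla_yu|\leq Cr^\alpha$ almost everywhere in $Q_r(P)$ for some $C,\alpha>0$ and all small $r$. Every sequence $r\to0$ has a subsequence along which
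\begin{equation}\label{eq:cubic}
 r^{-1}(u_{P,r}-p)\longrightarrow x_mA(x,t)+|x_m|B(x,t)
\end{equation}
locally uniformly in $\{t\leq0\}$. Here $A,B$ are parabolically homogeneous polynomials of degree two, $A$ does not depend on the sequence, and $B\leq0$ on $\{x_m=0,\,t\leq0\}$. Moreover:
\begin{enumerate}
\item[(i)] if $P$ is flat, then $B=0$ for every sequence;
\item[(ii)] if $P$ is not flat, then $B\neq0$ for every sequence, and $\beta(P,r)\to0$.
\end{enumerate}
\end{theorem}

So flat points are exactly the two-sided points at which $u$ has an intrinsic Taylor polynomial of degree three. At all other two-sided points the contact set is a sheet which asymptotically separates the two sides.

\subsection{Discussion of the proof}

The arguments of \cite{FRS1,FRS2} combine frequency formulas, dimension reduction and one monotone parameter. We use $m+1$ parameters instead, and no dimension reduction.

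Take two solutions with singular points of the same type, and translate both points to the origin. If the blow-up is not two-sided, its zero set is removable, and the difference $w$ of the solutions is nearly $\K$-harmonic at all small scales. Since $w$ vanishes to second order, it cannot be dominated by the $m+1$ modes $1,x_1,\ldots,x_m$.

At a two-sided point which is not flat, both contact sets are nearly separating sheets. The difference has opposite signs on them, so it vanishes in between, and the linearized problem is the Dirichlet problem in two half-spaces. After the normals have been aligned there are again exactly $m+1$ forbidden modes, namely $x_m^+$, $x_m^-$ and $x_j|x_m|$ for $j<m$.

In both cases these modes can be excited by perturbing $f$ shortly before the singular time. On the other hand, moving the base point changes the solution by at most a multiple of the \emph{Euclidean} displacement. Hence the $m+1$ parameters are Lipschitz functions of the singular point $P\in\R^{2m+1}$, and the coarea formula gives fibers of dimension $m$.

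For Theorem~\ref{thm:two} we regard the equation on the slice $y=0$ as a parabolic obstacle problem with the error $x\cdot\nabla_yu$. The bound $\nabla_yu\in L^\infty$ makes this error exactly critical at third order. The main step is to show that $\nabla_yu$ decays like a power of the scale.

Several tools are borrowed. The monotonicity formulas are those of Weiss \cite{Wei} and Monneau \cite{Mon}, in the parabolic form of \cite{FRS2}. The exclusion of quadratic second blow-ups follows Figalli and Serra \cite{FS}. The frequency gap between $2$ and $3$ is due to Franceschini and Savin \cite{FrS} and, in the parabolic case, to Colombo \cite{Col}. Cubic blow-ups, and the covering argument in Theorem~\ref{thm:slice}, are modeled on \cite{FRS1,FRS2}. The proof of Lemma~\ref{lem:decay} uses the scaling method of Simon \cite{Sim}. Singular points of the same type are also compared in \cite{ZST}, where the goal is to estimate singular times.

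\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects known facts. Sections~\ref{sec:gap} and~\ref{sec:cubic} prove Theorem~\ref{thm:two}. Section~\ref{sec:diff} treats differences of singular solutions, and Section~\ref{sec:trans} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:melt} and~\ref{thm:slice} are proved in Section~\ref{sec:flat}, and Section~\ref{sec:rem} discusses what remains open.

\section{Preliminaries on the obstacle problem}\label{sec:prelim}

We write $\|\varphi\|_{Q_r}$ for the supremum norm, $x=(x',x_m)$, and $\He=\Delta_x-\partial_t$.

Problem \eqref{eq:obs} has a unique bounded continuous strong solution \cite{DPP}. It satisfies $D_x^2u,\,Yu\in L^\infty_{\rm loc}(S)$ \cite{FNPP} and $\K u=f\chi_{\Omega_u}\leq f$ almost everywhere, and it is smooth in $\Omega_u$. If $u'$ solves the problem with data $f',g'$, then $\K(u-u')\geq f-f'$ on $\{u>u'\}$. Therefore
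\begin{equation}\label{eq:kato}
 \K(u-u')_+\geq-(f'-f)_+,
\end{equation}
and the maximum principle gives
\begin{equation}\label{eq:comp}
 (u-u')(\cdot,t)\leq\sup(g-g')_++\int_0^t\sup_{x,y}(f'-f)_+(x,y,s)\,ds .
\end{equation}
Comparison with translates in $y$ shows that $\nabla_yu$ is bounded and that
\begin{equation}\label{eq:ysub}
 \K(e\cdot\nabla_yu)_+\geq-\|\nabla_yf\|_\infty,\qquad |e|=1.
\end{equation}
Thus $u$ is locally Lipschitz in all variables; a local version of this fact is \cite[Theorem~1.1]{Bow}. These bounds are uniform over the family $\{u_a\}$.

We use two standard estimates, see \cite{GIMV,GI}. If $\varphi\geq0$ is bounded and $\K\varphi\geq-L$ in $Q_{2r}$, then
\begin{equation}\label{eq:sub}
 \|\varphi\|_{Q_r}^2+\frac{r^2}{|Q_r|}\int_{Q_r}|\nabla_x\varphi|^2\leq\frac C{|Q_r|}\int_{Q_{2r}}\varphi^2+CL^2r^4 .
\end{equation}
The same holds for $\He$, and with any other ratio of radii. Next, given $r>0$ and a compact set $E\subset\{t<-2r^2\}$, there are $R,C,p_0>0$ such that the weak Harnack inequality
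\begin{equation}\label{eq:wh}
 \Bigl(\int_E\varphi^{p_0}\Bigr)^{1/p_0}\leq C\bigl(\inf_{Q_r}\varphi+L\bigr)
\end{equation}
holds whenever $\varphi\geq0$ and $\K\varphi\leq L$ in $Q_R$.

Comparison with a small multiple of $|x|^2-t+r^{-4}|y|^2$ gives non-degeneracy:
\begin{equation}\label{eq:nondeg}
 \sup_{Q_r(P)}u\geq c\,r^2\inf_{Q_r(P)}f\qquad\text{if }P\in\overline{\Omega_u}.
\end{equation}
If $g=0$, the cylinder may be truncated at $t=0$.

Let $P\in\Gamma_u$ with $f(P)>0$. After a left translation and a division by $f(P)$, assume that $P=0$ and $f(0)=1$. The slice $U(x,t)=u(x,0,t)$ has bounded $D^2_xU$ and $\partial_tU$, and
\begin{equation}\label{eq:slice}
 \He U=(f-x\cdot\nabla_yu)\chi_{\{U>0\}},\qquad |u-U|\leq C|y|.
\end{equation}
The coefficient in \eqref{eq:slice} is $1+O(|x|+|t|)$. Under a pointwise Dini condition of this kind, Lindgren and Monneau \cite{LM}, building on \cite{CPS}, proved the following alternative. Either the blow-ups of $U$ vanish, or they are all half-space solutions, or the rescalings converge to a unique polynomial in $\mathcal P$. The first case is excluded by \eqref{eq:nondeg}. This gives the classification used in Section~\ref{sec:intro}. The functions $u_{P,r}$ converge together with their $x$-gradients, and $\nabla_yu_{P,r}=O(r)$.

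\begin{lemma}\label{lem:hopf}
If $u(P)=0$ and $f(P)\leq0$, then $f(P)=0$ and $\nabla_xf(P)=0$.
\end{lemma}

\begin{proof}
Comparison with $\eps(\sigma^2-|z-z_0|^2)$ in small balls shows that $u>0$ in $\{f<0\}$. Suppose that $f(P)=0$ and $\nabla_xf(P)\neq0$. Choose a Euclidean ball $B_R(z_0)$ with $P$ on its boundary and with closure contained in $\{f<0\}\cup\{P\}$. Its normal at $P$ has a nonzero $x$-component. Hence $\varphi=e^{-\kappa|z-z_0|^2}-e^{-\kappa R^2}$ satisfies $\K\varphi>0$ near $P$ if $\kappa$ is large. Comparison gives $u\geq\eps\varphi$ in the ball near $P$, so $\nabla_xu(P)\neq0$. This is impossible at a minimum of $u$.
\end{proof}

\section{A frequency gap at two-sided points}\label{sec:gap}

In this section and the next, the origin is a two-sided point, $f(0)=1$, and $p=\frac12x_m^2$ is the blow-up. We put
\[
 \varrho=(|x|^2+|t|)^{1/2},\qquad Z_\lambda=x\cdot\nabla_x+2t\partial_t-\lambda .
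\]
Let $\mathcal O$ be the set of polynomials $\Pi=p+\Pi_3$, where $\Pi_3(x,t)$ is parabolically homogeneous of degree three, is divisible by $x_m$, and satisfies $\He\Pi_3=x\cdot\nabla_xf(0)$. This is a nonempty affine space, modeled on the homogeneous caloric cubics which are odd in $x_m$. For $\Pi\in\mathcal O$ we have $f-\K\Pi=O(\|z\|^2)$. We let $N$ be one plus the largest modulus of a coefficient of $\Pi_3$.

We compare $U$ with polynomials $\Pi$ satisfying
\begin{equation}\label{eq:sign}
 \Pi\geq-\sigma,\qquad Z_\lambda\Pi\leq\sigma\qquad\text{in }\{t\leq0\}.
\end{equation}
This holds with $\sigma=0$ if $\Pi\in\mathcal P$ and $\lambda\geq2$. If $\Pi\in\mathcal O$ and $9/4\leq\lambda\leq3$, it holds with $\sigma=CN^2\varrho^4$ by Young's inequality, since $|\Pi_3|\leq CN|x_m|\varrho^2$.

\subsection{Weiss functionals on the slice}

Let $r_0$ be small. Let $\zeta(x)$ be a radially non-increasing cutoff at scale $r_0$, equal to one on $B_{r_0/4}$ and supported in $B_{r_0/2}$. Set $w=\zeta(U-\Pi)$. By \eqref{eq:slice}, $\He w=-\nu+F$, where $\nu=\zeta f\chi_{\{U=0\}}\geq0$ and
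\[
 F=\zeta\bigl(f-\He\Pi-\chi_{\{U>0\}}x\cdot\nabla_yu\bigr)+2\nabla\zeta\cdot\nabla(U-\Pi)+(U-\Pi)\Delta\zeta .
\]
Let $G(x,s)$ be the heat kernel. Let $\langle\cdot,\cdot\rangle_r$ and $\|\cdot\|_r$ be the scalar product and norm of $L^2(G(x,r^2)\,dx)$ on $\{t=-r^2\}$. Define
\begin{gather*}
 M_\lambda(r)=r^{-2\lambda}\|w\|_r^2,\qquad W_\lambda(r)=r^{-2\lambda}\bigl(2r^2\|\nabla w\|_r^2-\lambda\|w\|_r^2\bigr),\\
 \mathcal E(r)=r^{4-2\lambda}\|F\|_r^2+r^{2-2\lambda}\langle\sigma,\nu\rangle_r .
\end{gather*}

\begin{lemma}\label{lem:weiss}
Assume \eqref{eq:sign}. Suppose that $\int_0^r\mathcal E(s)\,ds/s\leq\epsilon(r)^2$ for $r\leq r_0/2$, where $\epsilon(r)=Kr^\kappa$ and $\kappa>0$. Suppose also that $W_\lambda(0+)\geq0$. Then, with $C=C(m,\kappa)$,
\begin{gather}
 M_\lambda(s)^{1/2}\leq M_\lambda(r)^{1/2}+C\epsilon(r),\qquad 0<s\leq r\leq r_0/2,\label{eq:Wa}\\
 \int_0^r\frac{\|Z_\lambda w\|_s^2}{s^{2\lambda}}\frac{ds}s\leq C|M_\lambda(2r)-M_\lambda(r)|+C\epsilon(r)\bigl(\epsilon(r)+M_\lambda(2r)^{1/2}\bigr),\quad r\leq\frac{r_0}4.\label{eq:Wb}
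\end{gather}
The condition $W_\lambda(0+)\geq0$ holds if $M_\lambda(0+)=0$. It also holds if, for all $\lambda'<\lambda$ close to $\lambda$, we have \eqref{eq:sign} and $M_{\lambda'}(0+)=0$.
\end{lemma}

\begin{proof}
Differentiation in self-similar variables and integration by parts give
\begin{align*}
 rM_\lambda'&=2W_\lambda+4r^{2-2\lambda}\langle w,\He w\rangle_r,\\
 rW_\lambda'&=2r^{-2\lambda}\|Z_\lambda w\|_r^2-4r^{2-2\lambda}\langle Z_\lambda w,\He w\rangle_r .
\end{align*}
Almost everywhere on $\{U=0\}$ we have $w=-\zeta\Pi\leq\sigma$ and $Z_\lambda w=-\zeta Z_\lambda\Pi-(x\cdot\nabla\zeta)\Pi\geq-C\sigma$. Hence
\[
 rW_\lambda'\geq r^{-2\lambda}\|Z_\lambda w\|_r^2-C\mathcal E,\qquad
 rM_\lambda'\geq2W_\lambda-C\mathcal E-C(M_\lambda\mathcal E)^{1/2}.
\]
The first inequality shows that $W_\lambda(0+)$ exists in $[-\infty,\infty)$. If it is nonnegative, then
\begin{equation}\label{eq:Wc}
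 W_\lambda(r)\geq\int_0^rs^{-2\lambda}\|Z_\lambda w\|_s^2\,\frac{ds}s-C\epsilon(r)^2 .
\end{equation}
Cauchy--Schwarz on dyadic intervals gives $\int_0^r\mathcal E^{1/2}\,ds/s\leq C\epsilon(r)$. So the second inequality shows that $X=\sup_{[s,r]}M_\lambda^{1/2}$ satisfies $X^2\leq M_\lambda(r)+C\epsilon(r)^2+C\epsilon(r)X$. This proves \eqref{eq:Wa}. Integrating the second inequality over $[r,2r]$ and using \eqref{eq:Wc} proves \eqref{eq:Wb}.

The first criterion follows from $W_\lambda\geq-\lambda M_\lambda$. For the second, \eqref{eq:Wc} gives $W_{\lambda'}(r)\geq-C\epsilon(r)^2$ uniformly in $\lambda'$, and we let $\lambda'\uparrow\lambda$.
\end{proof}

Since $\nu=0$ where $w>\sigma$, we have $\He(|w|-\sigma)_+\geq-|F|-|\He\sigma|$. Compare with the heat flow from time $-4r^2$ and use Cauchy--Schwarz. For $r\leq r_0/4$ this gives
\begin{equation}\label{eq:supb}
 \|w\|_{Q_r}\leq C\|w\|_{2r}+CLr^\gamma\qquad\text{if }\ \sigma+\varrho^2(|F|+|\He\sigma|)\leq L\varrho^\gamma,
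\end{equation}
where $2\leq\gamma\leq4$ and the hypothesis is needed only on $\{|x|\leq r_0\}$.

\subsection{Homogeneous limits}

\begin{lemma}\label{lem:gap}
Let $\Pi=p$ or $\Pi\in\mathcal O$, and let $\lambda\in[2,3]$, $r_k\to0$ and $\tau_k>0$. Suppose that $w_k=w(r_kx,r_k^2t)/\tau_k$ is locally bounded, that $r_k^2F(r_kx,r_k^2t)/\tau_k\to0$ locally uniformly, and that $Z_\lambda w_k\to0$ in $L^2_{\rm loc}(\{t<0\})$. Then a subsequence converges, locally uniformly off $\{x_m=0\}$, to a $\lambda$-homogeneous function $q$ with $\nabla q\in L^2_{\rm loc}$. It satisfies $\He q=-\mu$, where $\mu\geq0$ is a measure supported on $\{x_m=0\}$, and its trace on this hyperplane is nonnegative. If $\lambda<3$, then $\mu=0$. If $\lambda>2$, then the trace vanishes.
\end{lemma}

\begin{proof}
The rescaled contact sets collapse to the hyperplane, which gives compactness away from it. Estimate \eqref{eq:sub}, applied to $C-w_k$, bounds $\nabla w_k$ in $L^2_{\rm loc}$. Since $\Pi=0$ on the hyperplane, $w_k\geq0$ there. This proves all but the last two assertions.

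Let $\mathsf H_\lambda$ be the Hermite function and put $\Psi(s)=-\mathsf H_\lambda(s/2)$. Then $2\Psi''-s\Psi'+\lambda\Psi=0$, the function $\Psi$ grows polynomially as $s\to+\infty$, and
\[
 \Psi(0)=-\frac{2^\lambda\sqrt\pi}{\Gamma(\frac{1-\lambda}2)},\qquad \Psi'(0)=\frac{2^\lambda\sqrt\pi}{\Gamma(-\frac\lambda2)}.
\]
Both numbers are nonnegative. The first is positive if $\lambda<3$ and the second if $\lambda>2$. The function
\[
 \psi=|t|^{-\lambda/2}\,\Psi\bigl(|x_m|/|t|^{1/2}\bigr)\,G(x,|t|)
\]
solves the backward heat equation off the hyperplane, and $\int q\psi\,dx$ is constant in $t$ by homogeneity. Testing the equation for $q$ with $\psi$, we find for every compact interval $I\subset(-\infty,0)$ that
\[
 0=\Psi(0)\int_{\{t\in I\}}|t|^{-\lambda/2}G\,d\mu+2\Psi'(0)\int_I\int_{\{x_m=0\}}|t|^{-(\lambda+1)/2}\,q\,G\,dx'\,dt .
\]
Both terms are nonnegative, so both vanish.
\end{proof}

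\begin{proposition}\label{prop:almost}
For every $\eps>0$ we have $\|u-p\|_{Q_r}=O(r^{3-\eps})$ as $r\to0$.
\end{proposition}

\begin{proof}
Take $\Pi=p$ and fix $r_0$. Then $\sigma=0$, $|F|\leq C\varrho$ and $M_2(0+)=0$. Let $\lambda$ be the supremum of all $\lambda'\in[2,3]$ with $M_{\lambda'}(0+)=0$. By \eqref{eq:supb} and \eqref{eq:slice}, it suffices to show that $\lambda=3$.

Suppose that $\lambda<3$. Lemma~\ref{lem:weiss} applies with $\epsilon(r)=Cr^{3-\lambda}$. For each $k$ the function $r^{-1/k}M_\lambda(r)$ is unbounded near zero. Maximizing it on intervals $[s,r_0/2]$, we find $r_k\to0$ with
\[
 M_\lambda(r_k)\geq r_k^{1/k},\qquad M_\lambda(Rr_k)\leq R^{1/k}M_\lambda(r_k)\quad\text{for }1\leq R\leq r_0/(2r_k).
\]
In particular $\epsilon(r_k)^2=o(M_\lambda(r_k))$, and \eqref{eq:Wa} gives $M_\lambda(Rr_k)/M_\lambda(r_k)\to1$ for each $R\geq1$. Put $\tau_k=\|w\|_{r_k}$. By \eqref{eq:supb}, the functions $w_k$ satisfy a uniform polynomial bound, and by \eqref{eq:Wb}, Lemma~\ref{lem:gap} applies. The limit $q$ has $\|q\|_1=1$ and is caloric. It is therefore a polynomial, so $\lambda=2$ and $q=\frac12x\cdot Dx+t\tr D$ with $D\neq0$ symmetric.

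Now apply Lemma~\ref{lem:weiss} with $\lambda=2$ and any $\Pi=p'\in\mathcal P$. Here $W_2(0+)=0$, because $p-p'$ is a homogeneous caloric quadratic. Letting $s\to0$ in \eqref{eq:Wa} gives
\[
 \|p-p'\|_1\leq\|p-p'+r_k^{-2}\tau_kw_k\|_1+Cr_k .
\]
Since $r_k\ll r_k^{-2}\tau_k\to0$, it follows that $\langle q,p-p'\rangle_1\geq0$. If $D'$ is the Hessian of $p'$, this says that $D_{mm}\geq\tr(DD')$. Thus $D_{mm}\geq0$, and $D_{mm}$ is the largest eigenvalue of $D$, so $e_m$ is an eigenvector. Since $q\geq0$ on $\{x_m=0,\,t\leq0\}$, the matrix $D$ is nonnegative on $e_m^\perp$ and $\tr D\leq0$. Hence $D=0$, a contradiction.
\end{proof}

On $\{U=0\}$ the proposition gives $|x_m|\leq C\varrho^{7/5}$. Consequently, for $\Pi\in\mathcal O$,
\begin{equation}\label{eq:sigma}
 \langle\sigma,\nu\rangle_r\leq CN^2r^{4+2/5}.
\end{equation}

\section{Decay of the position gradient and cubic blow-ups}\label{sec:cubic}

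Define
\[
 \Phi(r)=r+\|\nabla_yu\|_{Q_r},\qquad E(r)=r^{1/10}+\Phi(r)+r^{-3}\min_{\Pi\in\mathcal O}\|u-\Pi\|_{Q_r},
\]
and let $\Pi^r$ be a minimizer. By Proposition~\ref{prop:almost}, both $E(r)$ and the number $N$ associated with $\Pi^r$ are at most $Cr^{-1/10}$. For $\Pi\in\mathcal O$, we have $u>0$ wherever $u-\Pi>\sigma$. Hence
\begin{equation}\label{eq:abs}
 \K\bigl(|u-\Pi|-CN^2r^4\bigr)_+\geq-Cr^2\qquad\text{in }Q_r .
\end{equation}

\begin{lemma}\label{lem:quant}
Let $w=\zeta(U-\Pi^r)$, with the cutoff $\zeta$ taken at the scale $r_0=r$. Then $\|w\|_s\leq Cr^3E(r)(s/r)^{5/2}$ for $s\leq r/2$, with $C$ independent of $r$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:weiss} with $\lambda=5/2$. By Proposition~\ref{prop:almost}, $M_{5/2}(0+)=0$. The first term of $F$ is at most $C\varrho\,\Phi(r)$. Estimate \eqref{eq:sub}, applied to $r^3E(r)-(U-\Pi^r)$, shows that the other two terms have quadratic mean at most $CrE(r)$ over $B_{r/2}\times(-r^2/4,0)$. They are supported in $\{|x|\geq r/4\}$, where $G(x,s^2)\leq Cr^{-m}(s/r)^{10}$. Together with \eqref{eq:sigma} and $N\leq Cr^{-1/10}$, this shows that we may take $\epsilon(s)=CE(r)s^{1/2}$. Since $M_{5/2}(r/2)\leq CrE(r)^2$, the claim follows from \eqref{eq:Wa}.
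\end{proof}

\begin{lemma}\label{lem:dich}
There are $\theta\in(0,1/4)$ and $L\geq2$ such that, for every small $r$,
\[
 E(\theta r)\leq\tfrac12E(r)\qquad\text{or}\qquad\Phi(r/L)\leq(1-1/L)\,\Phi(Lr).
\]
\end{lemma}

\begin{proof}
The constant $\theta=\theta(m)$ will be fixed at the end. If the lemma is false, both inequalities fail for $L=k$ and some $r_k\leq k^{-3}$.

\smallskip\noindent\emph{Step 1: the position gradient is almost constant.}
Put $\Phi_k=\Phi(kr_k)$. The failure of the second inequality gives $\Phi(r_k/k)/\Phi_k\to1$ and $kr_k=o(\Phi_k)$. Hence there are unit vectors $e_k\to e$ such that
\[
 \psi_k=1-\Phi_k^{-1}(e_k\cdot\nabla_yu)_+\circ\delta_{r_k}
\]
satisfies $0\leq\psi_k\leq1$ in $Q_k$ and $\inf_{Q_{1/k}}\psi_k\to0$. By \eqref{eq:ysub}, $\K\psi_k\leq o(1)$. So \eqref{eq:wh} gives $\psi_k\to0$ in $L^2_{\rm loc}(\{t<0\})$. The inequality $\K(1-\psi_k)^2\geq2|\nabla_x\psi_k|^2-o(1)$ then gives $\nabla_x\psi_k\to0$ in the same space.

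\smallskip\noindent\emph{Step 2: the contact set is negligible.}
Let
\[
 w_k=\frac{(u-\Pi^{r_k})\circ\delta_{r_k}}{r_k^3E(r_k)}.
\]
In $Q_1$ we have $|w_k|\leq1$, $|\nabla_yw_k|\leq1$ and $\K w_k=-\mu_k+o(1)$. Here $\mu_k\geq0$ is carried by the rescaled contact set, on which $\psi_k=1$ almost everywhere. By \eqref{eq:sub}, $\nabla_xw_k$ is bounded in $L^2_{\rm loc}$. Let $\varphi\geq0$ be a test function in the interior of $Q_1$, and put $V_k=\varphi(1+w_k)\geq0$. The adjoint of $\K$ is $2\Delta_x-\K$. Testing $\K\psi_k\leq o(1)$ with $V_k$ and using Step~1, we get
\[
 o(1)\geq-2\int\nabla_x\psi_k\cdot\nabla_xV_k-\int\psi_k\K V_k=\int\varphi\,\mu_k+o(1).
\]
Thus a subsequence of $w_k$ converges, locally uniformly off $\{x_m=0\}$, to a function $q$ with $\K q=0$ and $|q|\leq1$ in $Q_1$. As in Lemma~\ref{lem:gap}, $q\geq0$ on $\{x_m=0\}$.

\smallskip\noindent\emph{Step 3: the limit.}
By Lemma~\ref{lem:quant}, the Taylor terms of $q$ of homogeneous degree at most two vanish; these terms do not involve $y$. So $q=q_3+O(\|z\|^4)$, with dimensional constants, where $q_3$ is homogeneous of degree three and $\K q_3=0$. The polynomial $q_3$ is nonnegative on $\{x_m=0,\,t\leq0\}$ and changes sign under $(x,y)\mapsto(-x,-y)$. Hence it is divisible by $x_m$. It is therefore independent of $y$, and $\Pi^{r_k}+E(r_k)q_3\in\mathcal O$.

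By Step~1, $e\cdot\nabla_yq$ is the constant $\lim\Phi(r_k)/E(r_k)$, along a further subsequence. Since $\nabla_yq(0)=0$, this limit is zero. Finally, \eqref{eq:abs} and \eqref{eq:sub} give $\limsup\|w_k-q_3\|_{Q_\theta}\leq C\theta^4$. Therefore
\[
 \limsup E(\theta r_k)/E(r_k)\leq\theta^{1/10}+C\theta .
\]
For small $\theta$ the right side is less than $1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Step 1: decay of $\Phi$.}
Fix a small $r_*$ and put $r_j=\theta^jr_*$. Let $J$ be the number of indices $j<n$ for which the first alternative of Lemma~\ref{lem:dich} fails at $r_j$. Since always $E(\theta r)\leq\theta^{-3}E(r)$, we have $\Phi(r_n)\leq E(r_n)\leq C2^{J-n}\theta^{-3J}$. The intervals $[r_j/L,Lr_j]$ have bounded overlap and $\Phi$ is non-decreasing, so also $\Phi(r_n/L)\leq C(1-1/L)^{cJ}$. Use the first bound if $J$ is less than a small fixed multiple of $n$, and the second bound otherwise. This gives $\Phi(r)\leq Cr^\alpha$ for some $\alpha\in(0,1/5]$.

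\smallskip\noindent\emph{Step 2: cubic limits.}
Fix $r_0$ and $\Pi\in\mathcal O$. Now $|F|\leq C\varrho^{1+\alpha}$. By \eqref{eq:sigma} and Proposition~\ref{prop:almost}, Lemma~\ref{lem:weiss} applies with $\lambda=3$ and $\epsilon(r)=Cr^\alpha$. So $M_3$ has a finite limit at zero. By \eqref{eq:supb} and Step~1,
\[
 \|u-\Pi\|_{Q_r}\leq Cr^3,\qquad \|u-U\|_{Q_r}=o(r^3).
\]
By \eqref{eq:Wb}, Lemma~\ref{lem:gap} applies with $\tau_k=r_k^3$ to any sequence $r_k\to0$. The limit $q$ is homogeneous of degree three, is caloric off the hyperplane, and has zero trace. By odd reflection,
\[
 q=q^o+|x_m|B,
\]
where $q^o$ and $x_mB$ are caloric cubics, odd in $x_m$. The convergence is uniform up to the hyperplane, by \eqref{eq:abs} and \eqref{eq:sub} in small cylinders centered on it. Since $\mu=-2B\,dx'dt$, we have $B\leq0$ on the hyperplane. By uniqueness of Cauchy data, $B$ vanishes there only if $B=0$.

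The limit $M_3(0+)$ exists for every $\Pi\in\mathcal O$. So for every odd caloric cubic $\tilde q$, the number
\[
 \|q-\tilde q\|_1^2=\|q^o-\tilde q\|_1^2+\||x_m|B\|_1^2
\]
does not depend on the sequence. Minimizing over $\tilde q$ shows that neither $q^o$ nor $\||x_m|B\|_1$ does. This proves \eqref{eq:cubic}, with $x_mA=\Pi_3+q^o$. By the equation, $r^{-1}\chi_{\Lambda_u}\circ\delta_r$ converges weakly along the subsequence to the measure $-2B\,dx'dy\,dt$ on $\{x_m=0,\,t\leq0\}$. Hence the origin is flat if and only if $B=0$.

\smallskip\noindent\emph{Step 3: separation.}
Let $B\neq0$, and let $r\to0$ along a sequence as in \eqref{eq:cubic}. Almost every $z_0\in Q_1\cap\{x_m=0\}$ has $B(z_0)<0$. For such a point put
\begin{gather*}
 \varphi=|x'-x_0'|^2+|y-y_0|^2+t_0-t,\qquad D=\{t\leq t_0,\ \varphi<s^2,\ |x_m|<s\},\\
 b=\tfrac12(1-Kr)\bigl(x_m+rA(z_0)\bigr)^2+r\varphi .
\end{gather*}
Fix $K$ so large that $\K b\leq f\circ\delta_r$ in $D$ for all $s\leq1$ and small $r$. Then fix $s$ so small that $|A-A(z_0)|+B+K|x_m|/2\leq-c<0$ in $D$. By \eqref{eq:cubic},
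\[
 b-u_{0,r}\geq r(\varphi+c|x_m|)-o(r)\qquad\text{in }\overline D .
\]
For small $r$ this is positive on the part of $\partial D$ where $\varphi=s^2$ or $|x_m|=s$. Since $b\geq0$, the function $(u_{0,r}-b)_+$ is a subsolution, so $u_{0,r}\leq b$ in $D$. Thus $u_{0,r}$ vanishes at $z_0-rA(z_0)(e_m,0,0)$. By dominated convergence, $\beta(0,r)\to0$ along the subsequence. As the original sequence was arbitrary, (ii) follows.
\end{proof}

\section{Differences of singular solutions}\label{sec:diff}

A \emph{normalized solution} is a pair
\[
 v=u_{P,\rho}\circ\mathcal R,\qquad F=f(P\circ\delta_\rho\mathcal R\,\cdot)/f(P),
\]
where $u$ solves a problem of the form \eqref{eq:obs}, $P\in\Gamma_u$, $f(P)>0$, and $\mathcal R$ is a rotation. Write $v_r=r^{-2}v\circ\delta_r$ and $F_r=F\circ\delta_r$.

\begin{definition}\label{def:close}
The pair $(v,F)$ is \emph{$\eps$-close to} $p\in\mathcal P$ if $\overline{Q_{\rho/\eps}(P)}\subset S$ and
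\[
 \|v_r-p\|_{Q_1}+\|\nabla_{x,y}(v_r-p)\|_{Q_1}+\|\nabla_{x,y}F_r\|_{Q_1}\leq\eps\qquad\text{for }0<r\leq1/\eps .
\]
If $p$ is two-sided, we also require that $P$ be two-sided and that $\beta(P,\rho r)\leq\eps$ for $0<r\leq1/\eps$.
\end{definition}

Fix $p\in\mathcal P$. We distinguish two cases.

\smallskip\noindent\emph{Case I: $p$ is not two-sided.} Put $\lambda=3/2$. The \emph{linearized problem} is $\K w=h$ in $\{t<0\}$.

\smallskip\noindent\emph{Case II: $p$ is two-sided.} After a rotation, $p=\frac12x_m^2$. Put $\lambda=5/2$. The linearized problem is $\K w=h$ in $\{t<0,\,x_m\neq0\}$, with zero trace on $\{x_m=0\}$. In this case the solutions in Lemmas~\ref{lem:lin} and~\ref{lem:decay} are assumed to have blow-up exactly $p$ at the origin.

\smallskip
In both cases $w$ is understood to be bounded on bounded sets, with $\nabla_xw\in L^2_{\rm loc}$.

\begin{lemma}\label{lem:lin}
Let $(v_k,F_k)$ and $(v_k',F_k')$ be $\eps_k$-close to $p$, where $\eps_k\to0$, and let $\tau_k>0$. Suppose that $w_k=(v_k-v_k')/\tau_k$ is bounded on each $Q_R$, and that $(F_k-F_k')/\tau_k\to h$ uniformly on each $Q_R$. Then a subsequence converges in every $L^2(Q_R)$ to a solution $w$ of the linearized problem.
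\end{lemma}

\begin{proof}
By \eqref{eq:kato} and \eqref{eq:sub}, $\nabla_xw_k$ is bounded in $L^2(Q_R)$. On compact subsets of $\{p>0\}$ both solutions are eventually positive, so $\K w_k=(F_k-F_k')/\tau_k$ there. Interior estimates and bounded convergence give a limit $w$ with $\K w=h$ in $\{p>0\}$.

In Case I, the zero set of $p$ in $\{t<0\}$ is empty or has the form $\{x\in V\}$, where $V$ is a subspace of codimension at least two. In the latter case take cutoffs $\eta_j(x)$ which vanish near $V$, tend to one boundedly almost everywhere, and satisfy $\nabla\eta_j\to0$ in $L^2_{\rm loc}$. Since $Y\eta_j=0$, inserting them in the weak formulation shows that the set is removable.

In Case II, fix $R$. Outside a subset of $Q_R\cap\{x_m=0\}$ of measure $o(1)$, the line through $z$ in the direction $e_m$ meets both $\{v_k=0\}$ and $\{v_k'=0\}$, at heights which are uniformly $o(1)$. We have $w_k\leq0$ at the first point and $w_k\geq0$ at the second, so $w_k$ has a zero between them. Integrating $\partial_{x_m}w_k$ from this zero and letting $k\to\infty$, we obtain $\int_{Q_R\cap\{x_m=s\}}w^2\leq C_R|s|$ for $0<|s|<R$. Hence the trace vanishes.
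\end{proof}

\begin{lemma}\label{lem:liou}
Let $w$ solve the linearized problem with $h=0$, and suppose that $\|w\|_{Q_R}\leq CR^\lambda$ for $R\geq1$. In Case I, $w$ is an affine function of $x$. In Case II, $w$ equals $x_m$ times an affine function of $x'$ on each side of the hyperplane.
\end{lemma}

\begin{proof}
In Case I, interior derivative estimates and scaling show that $w$ is a polynomial of homogeneous degree at most one.

In Case II we work in $\{x_m>0\}$. Left translations by elements of the subgroup $\{x_m=0\}$ preserve the problem. Averaging over such translations approximates $w$ by solutions which vanish continuously on the boundary. For large $K$, the function $x_m-Kx_m^2+|x'|^2+|y|^2-t$ is a barrier at the origin in $Q_1\cap\{0<x_m<1/(2K)\}$. By translation, $|w|\leq Cx_m\|w\|_{Q_C}$ in $Q_2\cap\{x_m>0\}$. Interior estimates then give $|\nabla_yw|\leq Cx_m^{-2}\|w\|_{Q_C}$ in $Q_{3/2}\cap\{x_m>0\}$. Use the first bound if $x_m^3\leq|\eta|$ and the second otherwise. After scaling, this gives
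\[
 |w(x,y+\eta,t)-w(x,y,t)|\leq C|\eta|^{1/3}R^{-1}\|w\|_{Q_{CR}}\qquad\text{in }Q_R,\quad|\eta|\leq R^3 .
\]
The difference on the left solves the same problem. Applying the estimate three times and letting $R\to\infty$, we see that third differences in $y$ vanish. Thus $w$ is a polynomial on each line in the $y$-variables. It grows at most like $|y|^{5/6}$, so it is independent of $y$. Its odd reflection is then a caloric polynomial of degree at most two.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $\eps,C>0$, depending only on $p$, with the following property. If $(v,F)$ and $(v',F')$ are $\eps$-close to $p$ and $|F-F'|\leq L\|z\|$ in $Q_1$, then
\[
 \|v-v'\|_{Q_r}\leq Cr^\lambda\bigl(\|v-v'\|_{Q_1}+L\bigr),\qquad 0<r\leq1 .
\]
\end{lemma}

\begin{proof}
The number $X=\sup_{r\leq1}r^{-\lambda}\|v-v'\|_{Q_r}$ is finite. In Case I this follows from Definition~\ref{def:close}, and in Case II from Proposition~\ref{prop:almost}. If the lemma is false, there are examples with $\eps_k\to0$ and $X_k>k(\|v_k-v_k'\|_{Q_1}+L_k)$. Choose radii $r_k$ at which at least half of the supremum is attained. Then $r_k\to0$, and
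\[
 w_k=X_k^{-1}r_k^{-\lambda}(v_k-v_k')\circ\delta_{r_k}
\]
satisfies $\|w_k\|_{Q_1}\geq1/2$ and $\|w_k\|_{Q_R}\leq R^\lambda$ for $0<R\leq1/r_k$. The solutions rescaled by $r_k$ are still $\eps_k$-close to $p$. The normalized difference of their sources is at most $k^{-1}r_k^{3-\lambda}\|z\|$. Lemma~\ref{lem:lin} gives a limit $w$ with $h=0$ and $\|w\|_{Q_R}\leq R^\lambda$ for all $R>0$. By Lemma~\ref{lem:liou} and the bound for small $R$, $w=0$. Then \eqref{eq:kato} and \eqref{eq:sub} give $\|w_k\|_{Q_1}\to0$, a contradiction.
\end{proof}

\section{Transversality and proof of the main theorem}\label{sec:trans}

Let $\mathcal S(p,\eps,\rho)$ be the set of pairs $(P,a)\in S\times\mathcal A$ such that $P\in\Sigma_a$, $f_a(P)>0$, and the normalized solution $(u_a)_{P,\rho}$, with its source, is $\eps$-close to $p$. We call a set $\mathcal Z\subset S\times\mathcal A$ \emph{transversal} if there are $C>0$ and a linear map $\alpha\mapsto\Theta_\alpha$ from $\R^{m+1}$ to $C_c^\infty(\R^{2m+1})$ such that
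\begin{equation}\label{eq:trans}
 |\alpha|\leq C\bigl(|P-P'|+\|f_a-f_{a'}-\Theta_\alpha\|_{C^1}\bigr)
\end{equation}
for all $(P,a),(P',a')\in\mathcal Z$ and all $\alpha\in\R^{m+1}$. Here $|P-P'|$ is the Euclidean distance.

\begin{proposition}\label{prop:trans}
For each $p\in\mathcal P$ there is $\eps(p)>0$ such that, for every $\rho>0$, each point of $\mathcal S(p,\eps(p),\rho)$ has a transversal neighborhood relative to that set.
\end{proposition}

\begin{proof}
\emph{Step 1: the perturbations.}
Fix a cutoff $\zeta=\zeta_1(x_m)\zeta_2(x',y,t)$ with compact support in $\{|t|<1\}$, both factors being equal to one near the origin. For $\alpha\in\R^{m+1}$ let
\[
 w_\alpha=\begin{cases}
 \zeta\,(\alpha_0+\alpha'\cdot x)&\text{in Case I},\\
 \zeta\,(\alpha_+x_m^++\alpha_-x_m^-+|x_m|\,\alpha'\cdot x')&\text{in Case II}.
 \end{cases}
\]
The function $w_\alpha$ solves the linearized problem with a source $s_\alpha$ which is continuous, has compact support in $\{|t|<1\}$, and vanishes near the origin. Let $s_\alpha^\eps$ be its mollification at scale $\eps$. Given $(P^*,a^*)\in\mathcal S(p,\eps,\rho)$, define $\Theta_\alpha$ by
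\[
 \Theta_\alpha(P^*\circ\delta_\rho z)=s^\eps_\alpha(z).
\]

Suppose that the proposition is false. Then there are $\eps_k\to0$, $\rho_k>0$ and $(P_k^*,a_k^*)$ for which \eqref{eq:trans} fails with this map, in every neighborhood and for every constant. We drop the index $k$. For each $k$ we can choose $(P,a)$ and $(P',a')$ arbitrarily close to $(P^*,a^*)$, and $\alpha\neq0$, such that
\[
 \eta=|P-P'|+\|f_a-f_{a'}-\Theta_\alpha\|_{C^1}
\]
is an arbitrarily small multiple of $|\alpha|$. Put $c=f_a(P)$ and $c'=f_{a'}(P')$. In finitely many estimates below, errors $C_k\eta$ occur, where $C_k$ depends on $k$ but not on these choices. We may therefore assume that all of them are $o(|\alpha|/c)$ as $k\to\infty$. We may also assume that $\delta_{1/\rho}((P^*)^{-1}\circ P)\to0$. Since $\Theta_\alpha$ vanishes near $P^*$, we have $|c-c'|\leq C_k\eta$.

\smallskip\noindent\emph{Step 2: alignment.}
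In Case I let $\mathcal R$ and $\mathcal R'$ be the identity and put $\omega=0$. In Case II the blow-ups at $P$ and $P'$ have normals $e$ and $e'$ within $C\eps$ of $e_m$. Choose a rotation $\mathcal R$ within $C\eps$ of the identity with $\mathcal Re_m=e$. Then choose $\omega\perp e_m$ with $|\omega|\leq C\eps$ such that
\[
 \mathcal R'=\mathcal R\exp(\omega\otimes e_m-e_m\otimes\omega)
\]
maps $e_m$ to $e'$. The normalized solutions
\[
 v=(u_a)_{P,\rho}\circ\mathcal R,\qquad v'=(u_{a'})_{P',\rho}\circ\mathcal R',
\]
with sources $F$ and $F'$, are $C\eps$-close to $p$. In Case II both have blow-up $p$. Put $\tau=|\alpha|/c+|\omega|$. Along a subsequence, $\alpha/(c\tau)\to\bar\alpha$ and $\omega/\tau\to\bar\omega$, where $|\bar\alpha|+|\bar\omega|=1$.

\smallskip\noindent\emph{Step 3: the difference.}
Write $v-v'=d_1+d_2+d_3$, where
\begin{align*}
 d_1&=(c\rho^2)^{-1}(u_a-u_{a'})(P\circ\delta_\rho\mathcal R\,\cdot),\\
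 d_2&=(c\rho^2)^{-1}u_{a'}(P\circ\delta_\rho\mathcal R\,\cdot)-(u_{a'})_{P',\rho}\circ\mathcal R,\\
 d_3&=(u_{a'})_{P',\rho}\circ\mathcal R-(u_{a'})_{P',\rho}\circ\mathcal R'.
\end{align*}
The function $\Theta_\alpha$ is supported within time $\rho^2$ of $P^*$. So \eqref{eq:comp} gives $|d_1|\leq C|\alpha|/c+C_k\eta$ wherever $d_1$ is defined, and $|d_1|\leq C_k\eta$ for $t\leq-2$. Here $C$ is independent of $k$. The Lipschitz bound for $u_{a'}$ gives $|d_2|\leq C_k\eta$ in $Q_{1/(2\eps)}$. Differentiating along the rotation and using the gradient bound in Definition~\ref{def:close}, we find $d_3=x_m\,\omega\cdot x'+o(|\omega|)$ on each $Q_R$.

The sources split in the same way. The difference $F-F'$ is the sum of $c^{-1}\Theta_\alpha(P\circ\delta_\rho\mathcal R\,\cdot)$, a function of $C^1$ norm at most $C_k\eta$ in $Q_{1/(2\eps)}$, and a rotation term bounded by $C_R\eps|\omega|\|z\|$ in $Q_R$. The first term vanishes in a fixed neighborhood of the origin, and $F(0)=F'(0)$. Therefore
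\[
 (F-F')/\tau\to s_{\bar\alpha}\ \text{ on each }Q_R,\qquad |F-F'|\leq C\tau\|z\|\ \text{ in }Q_1 .
\]

\smallskip\noindent\emph{Step 4: the contradiction.}
By Lemma~\ref{lem:lin}, a subsequence of $(v-v')/\tau$ converges to a solution $w$ of the linearized problem with source $s_{\bar\alpha}$. By Step~3, the function $w-w_{\bar\alpha}-x_m\,\bar\omega\cdot x'$ is bounded and vanishes for $t<-2$. It solves the homogeneous problem, so it is zero by Lemma~\ref{lem:liou}. On the other hand, Lemma~\ref{lem:decay} gives $\|w\|_{Q_r}\leq Cr^\lambda$ for $r\leq1$. In Case I this forces $\bar\alpha=0$. In Case II it forces
\[
 \bar\alpha_+x_m^++\bar\alpha_-x_m^-+|x_m|\,\bar\alpha'\cdot x'+x_m\,\bar\omega\cdot x'\equiv0,
\]
so that $\bar\alpha=0$ and $\bar\omega=0$. Either conclusion contradicts $|\bar\alpha|+|\bar\omega|=1$.
\end{proof}

\begin{lemma}\label{lem:coarea}
Let $\mathcal Z\subset S\times\mathcal A$ be compact and transversal. Then for almost every $a$ the section $\mathcal Z_a=\{P:(P,a)\in\mathcal Z\}$ is countably $m$-rectifiable and has finite $\Ha^m$ measure.
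\end{lemma}

\begin{proof}
Inequality \eqref{eq:trans} survives a $C^1$-small change of the map $\Theta$, with a larger constant. We may therefore assume that $\Theta_\alpha=\sum_{j\leq n}(\iota\alpha)_jh_j$ for a linear map $\iota:\R^{m+1}\to\R^n$. Taking $(P,a)=(P',a')$ in \eqref{eq:trans} shows that $\iota$ is injective. Write $a=(\iota\alpha,b)$, where $b$ consists of the component of $(a_1,\ldots,a_n)$ orthogonal to the range of $\iota$ and of the $a_j$ with $j>n$. If two points of $\mathcal Z$ have the same $b$, then
\[
 |\alpha-\alpha'|\leq C|P-P'|.
\]
So for fixed $b$ there is a Lipschitz map $\mathsf A:\R^{2m+1}\to\R^{m+1}$ with $\mathcal Z_a\subset\mathsf A^{-1}(\alpha)$. We apply the coarea formula \cite[3.2.11]{Fed}. For almost every $\alpha$ it gives $\Ha^m(\mathcal Z_a)<\infty$, and shows that $\mathsf A$ is differentiable with rank $m+1$ at $\Ha^m$-almost every point of $\mathcal Z_a$.

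Call $(P,a)\in\mathcal Z$ \emph{good} if there are a coordinate projection $\pi$ onto $\R^m$ and an integer $\ell$ such that $|P'-P|\leq\ell|\pi(P'-P)|$ for all $P'\in\mathcal Z_a$ with $|P'-P|<1/\ell$. The points of full rank are good. The good points of $\mathcal Z_a$ lie on countably many Lipschitz graphs over $\R^m$.

It remains to justify Fubini's theorem. For given $\pi$ and $\ell$, the pairs violating the last condition form a $\sigma$-compact set. So the set $\mathcal B$ of pairs which are not good is Borel. For compact $\mathcal C\subset\mathcal Z$, the function $a\mapsto\Ha^m(\mathcal C_a)$ is Borel, being a monotone limit of upper semicontinuous functions. By the monotone class theorem, $a\mapsto\Ha^m(\mathcal B_a)$ is Borel on the Borel set $\{a:\Ha^m(\mathcal Z_a)<\infty\}$. Hence, for almost every $a$, $\Ha^m(\mathcal Z_a)<\infty$ and $\Ha^m(\mathcal B_a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
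The closure of a transversal set is transversal. By Lemma~\ref{lem:coarea}, it therefore suffices to cover $\{(P,a):P\in\Sigma_a\setminus\Sigma_a^\flat\}$ by countably many relatively compact transversal sets.

First consider the pairs with $f_a(P)>0$. By the Lindel\"of property, there is a countable set $\mathcal P_0\subset\mathcal P$ such that each $p\in\mathcal P$ satisfies
\[
 \|p-p^*\|_{Q_1}+\|\nabla_x(p-p^*)\|_{Q_1}<\eps(p^*)
\]
for some $p^*\in\mathcal P_0$ which is two-sided if and only if $p$ is. Let $P\in\Sigma_a\setminus\Sigma_a^\flat$ and choose $p^*$ for $p=p_P$. By the convergence of the rescalings and Theorem~\ref{thm:two}(ii), $(P,a)\in\mathcal S(p^*,\eps(p^*),\rho)$ for all small rational $\rho$. By Proposition~\ref{prop:trans} and the Lindel\"of property again, each of these countably many sets has a cover of the required kind.

By Lemma~\ref{lem:hopf}, the remaining pairs satisfy $f_a(P)=0$ and $\nabla_xf_a(P)=0$. Near such a pair take $\Theta_\alpha=\alpha_0+\alpha'\cdot x$, multiplied by a cutoff. Evaluating $f_a-f_{a'}-\Theta_\alpha$ and its $x$-gradient at $P$ gives \eqref{eq:trans}.
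\end{proof}

\section{Removal of flat points}\label{sec:flat}

\begin{proof}[Proof of Theorem~\ref{thm:melt}]
(i) Let $P=(x_P,y_P,t_P)$ be two-sided. Then $f(P)>0$, so $|x_P|<R$. Let $\zeta=(\xi,\eta-sx_P,s)$, where $s>0$ and $|\xi|+|\eta|\leq cs$. If $c$ is small, \eqref{eq:melt} gives $f(\zeta\circ z)\leq f(z)$ for $0<t<T-s$. Since $g=0$, \eqref{eq:comp} gives $u(\zeta\circ z)\geq u(z)$. Differentiating, with $\eta=t\xi$ at the point considered, we obtain
\[
 \partial_tu-x_P\cdot\nabla_yu\geq c'|\nabla_xu|\qquad\text{almost everywhere.}
\]
This says that $\partial_tu_{P,r}\geq c'r|\nabla_xu_{P,r}|$. Rotate so that $p_P=\frac12x_m^2$. If $P$ were flat, passing to the limit in \eqref{eq:cubic} would give $x_m\partial_tA\geq c'|x_m|$. This is impossible, because $\partial_tA$ is constant. The second assertion now follows from Theorem~\ref{thm:main}.

(ii) Let $\chi$ be smooth, equal to one on $[0,1/2]$ and to zero on $[1,\infty)$, with $\chi'<0$ on $(1/2,1)$. For small $\sigma>0$ put
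\[
 f_0=3\chi(|x|/\sigma)-1-t\qquad\text{for }0\leq t\leq1,
\]
and extend it to an element of $C_b^\infty$. Let $g=0$ and let $f$ be sufficiently close to $f_0$ in $C^1$. These data are melting with $R=1$, and $\nabla_xf\neq0$ on $S\cap\{f=0\}$. By Lemma~\ref{lem:hopf}, $f>0$ on $\Lambda_u\cap S$.

The solution $u$ dominates the solution of $\K\ell=f$ with zero initial data. The heat kernel at time $s$ gives mass at most $C\sigma s^{-1/2}$ to a ball of radius $\sigma$. Hence $\ell\geq t-C\sigma-\|f-f_0\|_\infty$, and $u>0$ for $t\geq1/2$. On the other hand, $u\leq Ct$, and $f\geq1/2$ in $S\cap\{|x|\leq\sigma/2\}$. So \eqref{eq:nondeg} gives $u(0,y,t)=0$ for small $t>0$.

Thus for each $y$ there is a last time $t_y\in(0,1/2)$ at which $u(\cdot,y,t_y)$ has a zero. Let $P=(x,y,t_y)$ be such a zero, so that $P\in\Gamma_u$. Suppose that $P$ is regular. Then for some unit vector $e$ and small $r$, the function $u_{P,r}$ is as small as we like on the closure of $Q_{1/2}((-e,0,0))$. By continuity and \eqref{eq:nondeg}, it vanishes in a full neighborhood of $(-e,0,0)$. So $u$ vanishes near $(x-re,y,t_y)$, contrary to the choice of $t_y$. Hence $P$ is singular.
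\end{proof}

For $\tau>0$, let $u^\tau$ be the solution with data $f-\tau$ and $g$. By \eqref{eq:comp}, it is non-decreasing in $\tau$.

\begin{lemma}\label{lem:clean}
Let $P$ be a flat point of $u$ and let $\eps>0$. If $r$ is small and $\tau\geq\eps r^2$, then $u^\tau>0$ in $Q_r(P)$.
\end{lemma}

\begin{proof}
Normalize as in Section~\ref{sec:gap}; it suffices to take $\tau=\eps r^2$. The function $\phi=(u^\tau-u)/\tau$ is nonnegative and satisfies $\K\phi\leq-1$ in $\Omega_u$. Hence it has a positive lower bound, independent of $\tau$, on each compact subset of $\Omega_u$. Put
\[
 d=(|x|^6+|y|^2+|t|^3)^{1/6},\qquad b=|x_m|+K|x_m|^{5/4}-d^{5/4}.
\]
Since $|x_m|\leq d$, we have $\K b\geq0$ in $\{x_m\neq0,\,t<0\}$ if $K$ is large. Fix $d_0$ so small that, in $\{0<d\leq d_0,\,t\leq0\}$, we have $u>0$ where $|x_m|\geq d^{4/3}$ and $b\leq0$ where $|x_m|\leq d^{4/3}$. Comparison gives $\phi\geq cb\geq c(|x_m|-d^{5/4})$ in this set.

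By Theorem~\ref{thm:two}(i), $\|u-\Pi\|_{Q_r}=o(r^3)$ for some $\Pi\in\mathcal O$. So on each $Q_R$ the function $V=r^{-3}(u^\tau-\Pi)\circ\delta_r$ satisfies
\[
 V\geq c\eps|x_m|-o(1),\qquad \K V\leq o(1).
\]
By \eqref{eq:wh}, $V\geq c'\eps$ in $Q_1$ for small $r$. Since $\Pi\geq-Cr^4$ in $Q_r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
By Theorem~\ref{thm:main}, for almost every $a$ the projection of $\Sigma_a\setminus\Sigma_a^\flat$ to the $m+1$ variables $(y,t)$ is Lebesgue null. In the melting case there is nothing more to prove.

Let $m\leq3$. The set of pairs $(P,a)$ with $P\in\Sigma_a^\flat$ is Borel, so its projection to the variables $(y,t,a)$ is measurable. By Fubini's theorem we may fix $(y,t)$ and all $a_j$ with $j\geq2$, and use $\tau=-a_1h_1$ as the parameter. Let $\mathcal F$ be the set of $(x,\tau)$ such that $(x,y,t)$ is a flat point of the corresponding solution. We must show that its projection to the $\tau$-axis is null.

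Let $(x,\tau)\in\mathcal F$ have normal $e$. The contact sets decrease with $\tau$. So by Theorem~\ref{thm:two} and Lemma~\ref{lem:clean}, all $(\tilde x,\tilde\tau)\in\mathcal F$ with $\tilde\tau\geq\tau$ satisfy
\begin{equation}\label{eq:pair}
 |(\tilde x-x)\cdot e|=o(|\tilde x-x|),\qquad \tilde\tau-\tau=o(|\tilde x-x|^2)\qquad\text{as }\tilde x\to x,
\end{equation}
and $\tilde\tau=\tau$ if $\tilde x=x$. Split $\mathcal F$ into countably many bounded pieces on which $e$ is within $1/10$ of a fixed vector and $|(\tilde x-x)\cdot e|\leq|\tilde x-x|/10$ whenever $\tilde\tau\geq\tau$. On each piece, $x$ lies on a Lipschitz graph over a bounded subset of $\R^{m-1}$.

Fix a piece and $\eps>0$. By \eqref{eq:pair}, the piece is an increasing union of sets $\mathcal F_n$ on which $|\tilde\tau-\tau|\leq\eps|\tilde x-x|^2$ whenever $|\tilde x-x|\leq1/n$. Cover the graph by $Cr^{1-m}$ balls of small radius $r$. The $\tau$-projection of $\mathcal F_n$ then has outer measure at most $C\eps r^{3-m}\leq C\eps$, with $C$ independent of $n$ and $\eps$. Let $n\to\infty$ and then $\eps\to0$.
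\end{proof}

\section{Further remarks}\label{sec:rem}

The absence of flatness enters Theorem~\ref{thm:main} at one place, namely in Case II of Lemma~\ref{lem:lin}. At a flat point the sheet of contact may have holes at every scale. The linearized problem then has mixed Dirichlet and Neumann conditions, on sets which may depend on the scale and on $y$. We have no frequency formula for that problem, and we cannot prove the analogue of Lemma~\ref{lem:decay}.

Flatness requires the polynomial $B$ in \eqref{eq:cubic} to vanish. Formally this imposes $1+m(m-1)/2$ further conditions, so flat points should be generically absent for $m\geq3$ and isolated for $m=2$. This count is only heuristic. It suggests that the whole singular set is generically $m$-rectifiable for arbitrary data, and that Theorem~\ref{thm:slice} holds in every dimension.

\end{document}
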